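\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\Br{\mathrm{Br}}
\def\End{\mathrm{End}}
\def\Ind{\mathrm{Ind}}
\def\Res{\mathrm{Res}}
\def\Tr{\mathrm{Tr}}
\def\soc{\mathrm{soc}}
\def\Sc{\mathrm{Sc}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\PGL{\mathrm{PGL}}
\def\Ff{{\mathcal F}}
\def\Oo{{\mathcal O}}
\def\F{{\mathbb F}}
\def\HH{\widehat{H}}

\begin{document}

\title[Brauer indecomposability of Scott modules]
{Brauer indecomposability of Scott modules:\\
a local criterion and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a $p$-subgroup of a finite group $G$ such that $\Ff_P(G)$ is
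saturated. We show that the Brauer indecomposability of the Scott module
$\Sc(G,P)$ is decided in the groups $N_P(Q)C_G(Q)$. This removes the
hypothesis on control of fusion from the theorems of Kessar, Koshitani and
Linckelmann. For groups $G$, $G'$ with a common Sylow $p$-subgroup $P$ and
the same fusion system, we deduce that $\Sc(G\times G',\Delta P)$ is Brauer
indecomposable if $|P|\leq p^4$, if $|[P,P]|\leq p$, or if both groups are
$p$-solvable. We then show that this bimodule can fail to be Brauer
indecomposable, for every prime $p$. For $p\geq 5$ this happens with
$|P|=p^5$. If $G'=N_G(P)$ controls fusion, it can happen precisely when $p$
is odd.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We fix a prime $p$ and an algebraically closed field $k$ of characteristic
$p$. Let $G$ be a finite group. A $p$-permutation $kG$-module $M$ is
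\emph{Brauer indecomposable} if, for each $p$-subgroup $Q$ of $G$, the Brauer
construction $M(Q)$ is either zero or an indecomposable $kC_G(Q)$-module. The
notion is due to Kessar, Kunugi and Mitsuhashi \cite{KKM}. It arises when one
glues local Morita equivalences to a stable equivalence of Morita type, as in
\cite[Theorem 6.3]{Br2}. For principal blocks the relevant modules are the
\emph{Scott modules}: if $H\leq G$, then $\Sc(G,H)$ is the indecomposable
summand of $\Ind_H^G(k)$ having a trivial quotient. It depends only on a
Sylow $p$-subgroup of $H$, and that subgroup is a vertex.

If $\Sc(G,P)$ is Brauer indecomposable for a $p$-subgroup $P$, then the
fusion system $\Ff=\Ff_P(G)$ is saturated. The converse holds for abelian $P$
\cite[Theorems 1.1 and 1.2]{KKM}, but not in general; we believe that the
first example, with $G\cong D_8\times A_4$, is due to Ishioka and Kunugi
\cite{IK}. For $Q\leq P$ we set
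$$L_Q=N_P(Q)C_G(Q),\qquad M_Q=\Sc(L_Q,N_P(Q)).$$
Kessar, Koshitani and Linckelmann \cite[Theorem 1.1]{KKL} characterised Brauer
indecomposability in terms of the modules $M_Q$, assuming that
$\Ff=\Ff_P(N_G(P))$. Ishioka and Kunugi \cite[Theorem 1.3]{IK} found a
criterion for all saturated $\Ff$, but it involves the Scott modules of the
full normalisers $N_G(Q)$; see also \cite{Is}, and \cite{Wu} for a refinement.
Our first result shows that the modules $M_Q$ always suffice, and that
projective summands are the only obstruction.

\begin{thm}\label{criterion}
Let $P$ be a $p$-subgroup of a finite group $G$ such that $\Ff=\Ff_P(G)$ is
saturated. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Sc(G,P)$ is Brauer indecomposable.
\item[(ii)] For every fully $\Ff$-normalised $Q\leq P$, the restriction of
$M_Q$ to $C_G(Q)$ is indecomposable.
\item[(iii)] For every fully $\Ff$-normalised $Q\leq P$, the module $M_Q$,
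regarded as a module for $QC_G(Q)/Q$, is indecomposable or has no nonzero
projective summand.
\end{enumerate}
\end{thm}

This leads to sufficient conditions in which the structure of $\Aut_\Ff(Q)$
plays no part.

\begin{thm}\label{sufficient}
Let $P$ be a $p$-subgroup of a finite group $G$ such that $\Ff=\Ff_P(G)$ is
saturated. Then $\Sc(G,P)$ is Brauer indecomposable provided that each fully
$\Ff$-normalised $Q\leq P$ satisfies one of the following conditions, where
$C=C_G(Q)$.
\begin{enumerate}
\item[(a)] Each element of $N_P(Q)$ acts on $O^p(C)/O_{p'}(C)$ in the same way
as some element of $C_P(Q)$.
\item[(b)] $N_P(Q)$ is a Sylow $p$-subgroup of a subgroup of $p$-power index
in $L_Q$.
\item[(c)] No simple module in the principal block of $QC/Q$ has a nonzero
free summand on restriction to $QC_P(Q)/Q$.
\end{enumerate}
\end{thm}

Condition (a) holds if $N_P(Q)=QC_P(Q)$, and also if $C$ is $p$-nilpotent.
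Thus \cite[Theorem 1.2]{KKL} is true for every saturated $\Ff$. In
particular, $p$-nilpotent centralisers suffice for arbitrary $P$; this was
proved for dihedral and semidihedral $2$-groups in \cite{KL} and \cite{KT1}.
Condition (b) is modelled on \cite[Theorem 1.4]{IK}, which asks for such a
subgroup in $N_G(Q)$. Intersecting that subgroup with $L_Q$ gives (b).

The applications concern $\Sc(G\times G',\Delta P)$, where $P$ is a common
Sylow $p$-subgroup of $G$ and $G'$, and $\Delta P=\{(u,u)\mid u\in P\}$.

\begin{crl}\label{bimodule}
Let $G$, $G'$ be finite groups with a common Sylow $p$-subgroup $P$ such that
$\Ff_P(G)=\Ff_P(G')$. Suppose that each fully normalised $Q\leq P$ satisfies
one of the following.
\begin{enumerate}
\item[(a)] $N_P(Q)=QC_P(Q)$.
\item[(b)] $N_P(Q)/Q$ is abelian.
\item[(c)] $C_G(Q)$ and $C_{G'}(Q)$ are $p$-constrained.
\end{enumerate}
Then $\Sc(G\times G',\Delta P)$ is Brauer indecomposable. This applies if
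$|P|\leq p^4$, if $|[P,P]|\leq p$, or if $G$ and $G'$ are $p$-solvable.
\end{crl}

Equality of the fusion systems is known to be enough by itself when $P$ is
abelian \cite[Corollary 1.4]{KKM}, semidihedral \cite[Theorem 1.2]{KT1} or
wreathed \cite[Theorem 1.1]{KT2}. One would like this to be so for all $P$.
One would also like to drop the local hypotheses in
\cite[Corollary 1.3]{KKL}, which concerns $G'=N_G(P)$. Both statements are
false at every prime. We know of no earlier counterexample to either.

\begin{thm}\label{counter}
Let $p$ be any prime.
\begin{enumerate}
\item[(i)] There are finite groups $G$, $G'$ with a common Sylow $p$-subgroup
$P$ and $\Ff_P(G)=\Ff_P(G')$ such that $\Sc(G\times G',\Delta P)$ is not
Brauer indecomposable. One can arrange that $|P|=p^5$ if $p\geq5$, and that
$|[P,P]|=p^2$ if $p\neq3$.
\item[(ii)] There is a finite group $G$ with Sylow $p$-subgroup $P$ such that
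$\Sc(G\times N_G(P),\Delta P)$ is not Brauer indecomposable.
\end{enumerate}
\end{thm}

When the two situations are combined, the answer depends on the prime.

\begin{thm}\label{dichotomy}
Consider finite groups $G$ with a Sylow $p$-subgroup $P$ such that
$\Ff_P(G)=\Ff_P(N_G(P))$. If $p=2$, then $\Sc(G\times N_G(P),\Delta P)$ is
Brauer indecomposable for all such $G$. For each odd $p$ there is such a $G$
for which it is not.
\end{thm}

\begin{rmk}
By Theorem \ref{counter}, the bound $p^4$ in Corollary \ref{bimodule} is sharp
for $p\geq5$, and the bound on $[P,P]$ is sharp for $p\neq3$. For $p=2$ and
$p=3$ our examples in Theorem \ref{counter}(i) have $|P|=2^6$ and $|P|=3^7$;
we do not know whether these orders are minimal. For odd $p$, case (b) of
Corollary \ref{bimodule} uses the $Z_p^*$-theorem, and hence the
classification of finite simple groups.
\end{rmk}

The positive results are proved in Section 3, and the counterexamples are
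constructed in Section 4. Modules are finitely generated left modules. We
write $\Tr_H^G$ for relative traces and $\Br_Q$ for the Brauer homomorphism.
For a cyclic $p$-group, $J_m$ is the indecomposable module of dimension $m$.
A group $K$ is \emph{$p$-constrained} if $O_p(K/O_{p'}(K))$ contains its
centraliser in $K/O_{p'}(K)$. Our general references are \cite{NT} and
\cite{Th} for modules and blocks, and \cite{AKO} for fusion systems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lemmas}

We recall some standard facts; see \cite{Br1} and \cite[\S27]{Th}. Let $M$ be
a $p$-permutation $kG$-module. Then $M(Q)$ is a summand of
$\Res^G_{N_G(Q)}(M)$. For $p$-subgroups $Q\unlhd S$ we have
$M(Q)(S)\cong M(S)$ as modules for $N_G(Q)\cap N_G(S)$. If $M$ is
indecomposable, then $M(Q)\neq0$ exactly when $Q$ lies in a vertex, and $M(Q)$
is indecomposable when $Q$ is a vertex.

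By Green's theorem, induction from a subgroup $H$ containing $O^p(G)$
preserves indecomposability. Hence $\Ind_H^G(\Sc(H,S))\cong\Sc(G,S)$ for such
$H$ and any $S\leq H$. A $kG$-module has a nonzero projective summand if and
only if it is not annihilated by $\soc(kG)$. The group $O_{p',p}(G)$ acts
trivially on the simple modules in the principal block.

The first lemma adapts arguments from \cite{KKM}, \cite{KKL} and \cite{IK} to
the groups $L_Q$ and $QC_G(Q)$. Part (ii) is a variant of
\cite[Theorem 1.7]{Ka}.

\begin{lmm}\label{summand}
Let $\Ff_P(G)$ be saturated, let $Q\leq P$ be fully normalised, and let $H$ be
$L_Q$ or $QC_G(Q)$. Set $M=\Sc(G,P)$ and $V=M(Q)$. Let $\varepsilon:V\to k$ be
induced by a nonzero homomorphism $M\to k$.
\begin{enumerate}
\item[(i)] If $Q\leq S\leq H$ and $S$ is $G$-conjugate to a subgroup of $P$,
then $S$ is $H$-conjugate to a subgroup of $P\cap H$.
\item[(ii)] We have $\Res_H(V)=U\oplus Y$ with $U\cong\Sc(H,P\cap H)$ and
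$\varepsilon(U)\neq0$.
\item[(iii)] If $M(S)$ is zero or an indecomposable $kC_G(S)$-module for all
$p$-subgroups $S$ with $|S|>|Q|$, then $Y$ is a projective $k[H/Q]$-module.
\end{enumerate}
\end{lmm}

\begin{proof}
(i) Let ${}^gS\leq P$, and let $\varphi:{}^gQ\to Q$ be conjugation by
$g^{-1}$. Since $S\leq L_Q$, we have $\Aut_S(Q)\leq\Aut_P(Q)$. By the
extension axiom, $\varphi$ extends to a morphism ${}^gS\to P$, given by
conjugation by some $h\in G$. Then $hg\in C_G(Q)\leq H$ and
${}^{hg}S\leq P\cap H$.

(ii) Set $S_0=P\cap H$. The component in $M$ of the coset $P\in k[G/P]$ is a
$P$-fixed vector of augmentation $1$. So $V$ has an $S_0$-fixed vector outside
$\ker\varepsilon$, and therefore so does some indecomposable summand $U$ of
$\Res_H(V)$. Relative traces from proper subgroups of $S_0$ lie in
$\ker\varepsilon$, whence $U(S_0)\neq0$. Let $S$ be a vertex of $U$ containing
$S_0$. Then $M(S)\neq0$, so $S=S_0$ by (i). Thus $U$ is a summand of
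$\Ind_{S_0}^H(k)$ with a trivial quotient.

(iii) Let $S$ be a vertex of an indecomposable summand of $Y$. It contains
$Q$, and by (i) we may assume that $S\leq S_0$. Then
$M(S)\cong U(S)\oplus Y(S)$ as $kN_H(S)$-modules, and both summands are
nonzero. Since $C_G(S)\leq N_H(S)$, the hypothesis forces $S=Q$.
\end{proof}

The next lemma takes the place of control of fusion. The subgroup $L$ need not
be normal.

\begin{lmm}\label{average}
Let $N$ be a finite group and $C\leq L\leq N$, with $C\unlhd N$ and
$p\nmid|N:L|$. Let $\varepsilon:V\to k$ be a homomorphism of $kN$-modules.
Suppose that $\Res_L(V)=U\oplus Y$, where $Y$ is nonzero and projective,
$\Res_C(U)$ is indecomposable, and $\varepsilon(U)\neq0$. Then $V$ has a
nonzero projective summand contained in $\ker\varepsilon$.
\end{lmm}

\begin{proof}
As $Y$ is projective, there is a $kL$-homomorphism $h:Y\to U$ with
$\varepsilon h=\varepsilon|_Y$. Replacing $Y$ by $\{y-h(y)\mid y\in Y\}$, we
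may assume that $\ker\varepsilon=(U\cap\ker\varepsilon)\oplus Y$. The first
term is a proper submodule of an indecomposable $kC$-module. It therefore has
no nonzero injective summand, and is annihilated by $\soc(kC)$. Hence
$$K=\soc(kC)\cdot\ker\varepsilon=\soc(kC)\cdot Y$$
is a nonzero $kN$-submodule of $V$ contained in $Y$.

Let $\pi$ be the projection onto $Y$ along $U$, and set
$a=|N:L|^{-1}\Tr_L^N(\pi)$. Each $N$-conjugate of $\pi$ is the identity on $K$
and has image in $\ker\varepsilon$, so the same holds for $a$. Since
$\pi\in\Tr_1^L(\End_k(V))$, the endomorphism $a$ factors through a projective
$kN$-module. By Fitting's lemma, for large $m$ the module $a^m(V)$ is a
summand of $V$ on which $a$ is invertible. This summand is projective,
contains $K$, and lies in $\ker\varepsilon$.
\end{proof}

The remaining two lemmas are well known, and are needed only in Section 4.

\begin{lmm}\label{idempotent}
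Let $H\leq K$ be finite groups and let $e\in(kK)^H$ be an idempotent of
augmentation $1$.
\begin{enumerate}
\item[(i)] If $H$ is a Sylow $p$-subgroup of $K$, then each module $V$ in the
principal block of $kK$ is a summand of $\Ind_H^K(eV)$. In particular,
$eV\neq0$ if $V\neq0$.
\item[(ii)] If $p$ divides $|H|$ and $e$ is primitive in $(kK)^H$, then for
each simple $kK$-module $W$ the $kH$-module $eW$ has no nonzero projective
summand.
\end{enumerate}
\end{lmm}

\begin{proof}
(i) Compose $v\mapsto\sum_{x\in[K/H]}x\otimes ex^{-1}v$ with the
multiplication map $\Ind_H^K(eV)\to V$. The result is the action of
$\Tr_H^K(e)$. This central element has nonzero augmentation, so it acts
invertibly on $V$.

(ii) The ideal $\Tr_1^H(ekKe)$ of the local algebra $(ekKe)^H$ has
augmentation zero, so it is nilpotent. As $W$ is simple, this ideal maps onto
$\Tr_1^H(\End_k(eW))$, which therefore contains no nonzero idempotent.
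\end{proof}

\begin{lmm}\label{cyclic}
Let $K$ have a cyclic trivial intersection Sylow $p$-subgroup $S\neq1$, and
let $D$ be a simple module in the principal block of $kK$. Then $\Res_S(D)$ is
the sum of a free module and a single $J_m$, where $0<m<|S|$ and
$m\equiv\dim D\pmod{|S|}$.
\end{lmm}

\begin{proof}
The restriction of $D$ to $N_K(S)$ is the sum of a projective module and the
Green correspondent, which lies in the principal block. That block is the
group algebra of $S\rtimes E$, with $E$ cyclic of order dividing $p-1$. Its
indecomposable modules remain indecomposable on restriction to $S$. See
\cite[\S\S6, 10, 14]{Al}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}

In this section, once a fully normalised subgroup $Q$ of $P$ has been chosen,
we write $R=N_P(Q)$, $T=C_P(Q)$, $C=C_G(Q)$ and $L=RC$. Note that $P\cap L=R$
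and $P\cap QC=QT$.

\begin{proof}[Proof of Theorem \ref{criterion}]
Set $M=\Sc(G,P)$. By Lemma \ref{summand}(ii), $M_Q$ is a summand of
$\Res_L(M(Q))$. Thus (i) implies (ii), and clearly (ii) implies (iii).

Assume (iii), and suppose that (i) fails. Choose $Q$ of maximal order such
that $V=M(Q)$ is decomposable over $kC_G(Q)$. After conjugation, $Q$ is a
fully normalised subgroup of $P$. By Lemma \ref{summand} with $H=L$, we have
$\Res_L(V)=U\oplus Y$, where $U\cong M_Q$, $\varepsilon(U)\neq0$, and $Y$ is
projective over $L/Q$. By the same lemma with $H=QC$, at most one term in a
decomposition of $\Res_{QC/Q}(V)$ into indecomposable modules is not
projective. So if $\Res_{QC/Q}(U)$ were decomposable, it would have a nonzero
projective summand, contrary to (iii). Hence it is indecomposable, and
$Y\neq0$.

Since $\Aut_P(Q)$ is a Sylow $p$-subgroup of $\Aut_\Ff(Q)$, the index
$|N_G(Q):L|$ is prime to $p$. Apply Lemma \ref{average} to
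$QC/Q\leq L/Q\leq N_G(Q)/Q$. We find that $V$ has a nonzero proper summand
which is projective over $N_G(Q)/Q$. Thus $\Res^G_{N_G(Q)}(M)$ has an
indecomposable summand with vertex $Q$. By the Burry--Carlson--Puig theorem
\cite[Chap.~4, Theorem 4.6]{NT}, $Q$ is a vertex of $M$. Then $V$ is an
indecomposable $kN_G(Q)$-module, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficient}]
We check the condition in Theorem \ref{criterion}(iii) for each $Q$.

Suppose that (a) holds. Set $K=O^p(C)=O^p(L)$, $O=O_{p'}(C)$, $D=C_R(K/O)$ and
$H=RK$. Then $R=DT$ and $DO\unlhd H$. So $DO$ acts trivially on
$X=\Sc(H,R)\cong\Sc(H,RO)$. As $H=DO\cdot TK$, the restriction of $X$ to $TK$
is indecomposable. We have $M_Q\cong\Ind_H^L(X)$, $L=HC$ and $H\cap C=TK$.
Mackey's formula gives $\Res_C(M_Q)\cong\Ind_{TK}^C(\Res_{TK}(X))$, which is
indecomposable by Green's theorem.

Suppose that (b) holds, and let $H$ be the given subgroup. Then $M_Q$ is a
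summand of $k[L/H]$. The group $C$ is transitive on the set $L/H$, whose size
is a power of $p$. Hence a Sylow $p$-subgroup of $C$ is transitive too, and
$\Res_C(k[L/H])$ is indecomposable.

Suppose that (c) holds, and write $\bar C=QC/Q$ and $\bar T=QT/Q$. The module
$\Res_{\bar C}(M_Q)$ lies in the principal block and is a summand of
$\Ind_{\bar T}^{\bar C}(k)$. Assume that the projective cover of a simple
module $W$ is a summand of it. Then there is a nonzero homomorphism
$\Ind_{\bar T}^{\bar C}(k)\to W$ which factors through a projective module.
By adjunction $\Tr_1^{\bar T}(W)\neq0$, contrary to (c).
\end{proof}

Now let $P$ be a common Sylow $p$-subgroup of $G$ and $G'$, with
$\Ff_P(G)=\Ff_P(G')=\Ff$. Then $\Ff_{\Delta P}(G\times G')\cong\Ff$ is
saturated, and the centraliser of $\Delta Q$ is $C\times C'$, where
$C'=C_{G'}(Q)$. For fully normalised $Q$, the group $T$ is a Sylow
$p$-subgroup of $C$ and of $C'$, and $R$ is one of $L$.

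\begin{lmm}\label{pairs}
With this notation, $\Delta Q$ satisfies one of the conditions of Theorem
\ref{sufficient} in each of the following cases.
\begin{enumerate}
\item[(A)] Some $t\in T\setminus Z(Q)$ lies in both $O_{p',p}(C)$ and
$O_{p',p}(C')$.
\item[(B)] $R=TD$ for some $D$ with $Q\leq D\leq R$ such that
$[D,C]\leq QO_{p'}(C)$ and $[D,C']\leq QO_{p'}(C')$.
\end{enumerate}
\end{lmm}

\begin{proof}
In case (A), the image of $(t,t)$ in $(C\times C')/\Delta Z(Q)$ is nontrivial,
and acts trivially on all simple modules in the principal block. This gives
condition (c).

In case (B), set $O=O_{p'}(C)$. A $p'$-element of $C$ normalises the $p$-group
$DO/O$, and centralises $QO/O$ and $DO/QO$. It therefore centralises $DO/O$.
Thus $D$ centralises $O^p(C)/O$. The same applies to $C'$, which gives
condition (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{bimodule}]
We use Lemma \ref{pairs}. If (a) holds, then (B) holds with $D=Q$.

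Suppose that (b) holds. The $p'$-group $E=\Aut_{L/Q}(R/Q)$ is induced by those
$\Ff$-automorphisms of $R$ which restrict to elements of $\Aut_R(Q)$, so it is
the same for $G$ and $G'$. Define $D$ by $D/Q=C_{R/Q}(E)$. Since $E$ is induced
by elements of $C$, we have $[R/Q,E]\leq QT/Q$, and hence $R=TD$. By
Burnside's fusion theorem, no element of $D/Q$ is $L/Q$-conjugate to a
different element of $R/Q$. The $Z_p^*$-theorem (\cite{Gl},
\cite[Remark 7.8.3]{GLS}) says that such elements are central modulo
$O_{p'}(L/Q)$. The latter group lies in $QC/Q$, and equals $QO_{p'}(C)/Q$
because $Z(Q)$ is central in $C$. The same argument applies to $G'$, so (B)
holds.

Suppose that (c) holds, and set $Z=Z(Q)$. If $T=Z$, then
$C=Z\times O_{p'}(C)$, likewise for $C'$, and (B) holds with $D=R$. Otherwise
choose $t\in T\setminus Z$ with $[t,T]\leq Z$. We claim that
$t\in O_{p',p}(C)$. We may assume that $O_{p'}(C)=1$, so that $A=O_p(C)$
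contains its centraliser. A $p'$-element of $C_C(A/Z)$ centralises $Z$, hence
$A$, and so is trivial. Thus $C_C(A/Z)$ is a normal $p$-subgroup of $C$
containing $t$, which proves the claim. The same applies to $C'$, so (A)
holds.

For the last statement, note that $R\neq QT$ forces $|Q|\geq p^2$. If
$|P|\leq p^4$, then $R/Q$ is therefore abelian for such $Q$. If
$|[P,P]|\leq p$, then either $[P,P]\leq Q$, or
$[R,Q]\leq Q\cap[P,P]=1$. Finally, subgroups of $p$-solvable groups are
$p$-constrained.
\end{proof}

\begin{rmk}
Let $P$ be a dihedral, generalised quaternion, semidihedral or wreathed
$2$-group. If $Q$ is not central in $P$, then $T$ is abelian of rank at most
$2$. An automorphism of $T$ of odd order fixing $Z(Q)$ pointwise is trivial,
so $C$ and $C'$ are $2$-nilpotent by Burnside's theorem. Thus Corollary
\ref{bimodule} contains \cite[Theorem 1.2]{KT1} and \cite[Theorem 1.1]{KT2}.
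\end{rmk}

\begin{proof}[Proof of Theorem \ref{dichotomy} for $p=2$]
Set $G'=N_G(P)$, let $Q$ be fully normalised, and write $O=O_{2'}(C)$. Here
$T\unlhd C'$. So Lemma \ref{pairs}(A) applies unless
$O_{2',2}(C)=Z(Q)\times O$, which we now assume.

Set $X=L/QO$, and let $Y$ and $S$ be the images of $C$ and $R$ in $X$. Then
$O_2(Y)=O_{2'}(Y)=1$. Hence $K=F^*(Y)$ is a direct product of non-abelian
simple groups $K_1,\dots,K_m$, and $C_Y(K)=1$. Put $S_i=S\cap K_i$ and
$S_0=S\cap K$.

If $g\in L$ conjugates a subgroup of $R$ containing $Q$ into $R$, then some
$h\in G'$ induces the same map. Then $h\in gC\subseteq L$, so $h$ normalises
$P\cap L=R$. It follows that $N_X(S)$ controls fusion in $S$. In particular
$Z(S_0)$ is strongly closed in $S$, and so $Z(S_i)$ is strongly closed in
$S_i$ with respect to $K_i$. By Goldschmidt's theorem \cite{Go} and the
identification of the groups of Ree type, $K_i$ is one of
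$$\PSL_2(2^n),\quad \mathrm{PSU}_3(2^n),\quad
\PSL_2(q)\ \ (q\equiv\pm3\bmod 8),\quad
\mathrm{Sz}(2^n),\quad {}^2G_2(3^n),$$
or the first Janko group. In each case $E_i=\Out_{K_i}(S_i)$ is nontrivial and
has odd order.

By control of fusion, $\Out_S(S_0)$ is a normal $2$-subgroup of $\Out_X(S_0)$.
It therefore centralises the normal subgroup $E_1\times\dots\times E_m$. So
$S$ normalises each $K_i$ and centralises each $E_i$. For the Suzuki, Ree and
Janko groups, $|\Out(K_i)|$ is odd. In the other three families $E_i$ is
cyclic, and every involution of $\Out(K_i)$ acts nontrivially on it. Indeed,
such an involution is conjugate to a field automorphism in the first two
families, and is induced by $\PGL_2(q)$ in the third; see
\cite[\S2.5]{GLS}. Hence $S$ induces inner automorphisms on $K$, so that
$S=S_0\times C_S(K)$.

Let $D$ be the preimage of $C_S(K)$ in $R$. Then $R=TD$. Since
$[C_S(K),Y]\leq C_Y(K)=1$, we have $[D,C]\leq QO$. Finally,
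$[D,C']\leq QO\cap G'\leq QO_{2'}(C')$. Thus Lemma \ref{pairs}(B) applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}

All but the last of our examples come from one construction. Let
$G_0=N\rtimes\langle\sigma\rangle$ and $G_0'=N'\rtimes\langle\sigma\rangle$ be
finite groups, where $\sigma$ has order $p$. Suppose that they have a common
Sylow $p$-subgroup $P_0=T\rtimes\langle\sigma\rangle$, where
$T=P_0\cap N=P_0\cap N'$. Set
$$\Gamma=(N\times N')\Delta P_0,\qquad M_0=\Sc(\Gamma,\Delta P_0).$$
Let $\sigma$ act nontrivially on $Q=C_p\times C_p$, let $N$ and $N'$ act
trivially, and set
$$G=Q\rtimes G_0,\qquad G'=Q\rtimes G_0',\qquad P=Q\rtimes P_0.$$
Thus $|P|=p^2|P_0|$ and $|[P,P]|=p\,|[P_0,P_0]|$.

\begin{lmm}\label{construction}
Suppose that $\Ff_{P_0}(G_0)=\Ff_{P_0}(G_0')$ and that $\Res_{N\times N'}(M_0)$
is decomposable. Then $\Ff_P(G)=\Ff_P(G')$, and $\Sc(G\times G',\Delta P)$ is
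not Brauer indecomposable.
\end{lmm}

\begin{proof}
By Alperin's fusion theorem, $\Ff_P(G)$ is generated by $\mathrm{Inn}(P)$ and
by automorphisms of $p'$-order of subgroups $Q\rtimes S$ with $S\leq P_0$.
Such an automorphism is induced by a $p'$-element of $G$, which lies in $N$
and normalises $S$. Its action on $S$ is also induced by a $p'$-element of
$G_0'$, which lies in $N'$. Both elements centralise $Q$. By symmetry, the two
fusion systems on $P$ are equal.

The subgroup $\Delta Q$ is normal in $\Delta P$. Its centraliser in
$G\times G'$ is $C=(Q\times N)\times(Q\times N')$, and
$L_{\Delta Q}=(Q\times Q)\rtimes\Gamma$. By Green's theorem, $M_{\Delta Q}$ is
induced from the inflation of $M_0$ to $\Delta Q\rtimes\Gamma$. By Mackey's
formula, $\Res_C(M_{\Delta Q})$ is induced from the inflation of
$\Res_{N\times N'}(M_0)$ to $\Delta Q\times N\times N'$. It is therefore
decomposable, and Theorem \ref{criterion} applies.
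\end{proof}

\begin{lmm}\label{local}
Suppose that $T$ is abelian, that $\sigma$ acts on $T$ as a nontrivial power
map, and that $G_0'=N_{G_0}(P_0)$ and $N'=N\cap G_0'$. Then
$\Ff_{P_0}(G_0)=\Ff_{P_0}(G_0')$ and $G'=N_G(P)$. Moreover, there is an
idempotent $f\in(kN)^{P_0}$ of augmentation $1$ with the following property.
If $fW$ has a nonzero free $kT$-summand for some simple $kN$-module $W$, then
$\Res_{N\times N'}(M_0)$ is decomposable.
\end{lmm}

\begin{proof}
The subgroup $T$ is abelian and strongly closed, so $X=N_{G_0}(T)$ controls
fusion \cite[Corollary I.4.7]{AKO}. We have $C_{G_0}(T)=T\times O$ with $O$ a
$p'$-group. Power maps are central in $\Aut(T)$, so $OP_0\unlhd X$. The
Frattini argument gives $X=OG_0'$, whence $G_0'$ controls fusion. The equality
$G'=N_G(P)$ is clear.

The group $\Gamma$ acts transitively on $N$ by $(x,y)\cdot a=xay^{-1}$, with
stabiliser $\Delta G_0'$. Hence $M_0\cong kNf$ for a primitive idempotent $f$
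of $(kN)^{G_0'}$ of augmentation $1$. If $\Res_{N\times N'}(M_0)$ is
indecomposable, then $f$ is primitive in $(kN)^{N'}$. In that case
$\soc(kN')$ annihilates $fW$, by Lemma \ref{idempotent}(ii). Since $T$ is a
normal Sylow $p$-subgroup of $N'$, this socle contains $\sum_{t\in T}t$. So
$fW$ has no nonzero free $kT$-summand.
\end{proof}

We shall study $fW$ by means of Tate cohomology. Let $S\leq G_0$ have order
$p$, and let $V$ be a $kG_0$-module. Traces from the trivial subgroup act as
zero on $\HH^j(S,V)$. Hence any $a\in(kN)^S$ acts on $\HH^j(S,V)$ as
$\Br_S(a)\in kC_N(S)$. For a $G_0$-set $\Omega$ we have
$\HH^j(S,k\Omega)\cong k[\Omega^S]$ for all $j$. The idea of comparing the
modules of a group with those of the fixed points of a field automorphism in
this way appears in the work of Treumann and Venkatesh \cite{TV}.

\begin{exa}\label{largep}
Suppose that $p\geq5$. Let $q$ be a prime which is a primitive root modulo
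$p^2$, and set $n=p-1$. Let $N=\GL_n(q^p)$, and let $\sigma$ raise matrix
entries to the $q$-th power. Then $C_N(\sigma)=\GL_n(q)$. Identify the natural
module of $N$ with $\F_{q^n}\otimes_{\F_q}\F_{q^p}=\F_{q^{np}}$, and let $T$ be
the Sylow $p$-subgroup of $\F_{q^{np}}^\times$. It is a Sylow $p$-subgroup of
$N$, and is cyclic of order $p^2$. The subgroup $T_0=C_T(\sigma)$ has order
$p$, and is a Sylow $p$-subgroup of $\GL_n(q)$. Choose $G_0'$ and $f$ as in
Lemma \ref{local}.

Let $r$ be $q$ or $q^p$. A nontrivial $p$-element of $\GL_n(r)$ acts
irreducibly, so its centraliser is cyclic, and the Sylow $p$-subgroups
intersect trivially. By \cite{FS}, the Brauer tree of the principal block of
$\GL_n(r)$ is a line, whose non-exceptional vertices are, in order, the
unipotent characters
$$1=\chi^{(n)},\ \chi^{(n-1,1)},\ \chi^{(n-2,1,1)},\ \dots,\ \chi^{(1^n)}.$$
The other unipotent characters lie outside this block. Let $D_0=k,D_1,D_2$
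label the first three edges for $r=q^p$, and let $D_0^0,D_1^0,D_2^0$ label
them for $r=q$. Adjacent vertices add up to a projective character. So these
simple modules have dimensions congruent to $1,-2,3$ modulo $|\GL_n(r)|_p$. By
Lemma \ref{cyclic}, both $\Res_T(D_2)$ and $\Res_{T_0}(D_2^0)$ are the sum of
$J_3$ and a free module.

Let $\Omega_1$ be the set of $1$-spaces in $\F_{q^p}^n$, and let $\Omega_2$ be
the set of flags consisting of a $1$-space inside a $2$-space. The
$\sigma$-fixed points form the corresponding sets over $\F_q$. Over either
field the permutation characters are \cite{St}
$$\chi^{(n)}+\chi^{(n-1,1)}\qquad\text{and}\qquad
\chi^{(n)}+2\chi^{(n-1,1)}+\chi^{(n-2,2)}+\chi^{(n-2,1,1)}.$$
In particular $D_1$ and $D_2$ are $\sigma$-stable, so they extend uniquely to
$G_0$.

Call a $kG_0$-module $V$ \emph{small} if $D_2^0$ is not a composition factor of
any $\HH^j(\langle\sigma\rangle,V)$. If two terms of a short exact sequence
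are small, then so is the third. The modules $k$ and $k\Omega_1$ are small, and
hence so is $D_1$. A module annihilated by the principal block idempotent $b$
of $kN$ is small, because $\Br_{\langle\sigma\rangle}(b)$ is a central
idempotent of augmentation $1$, and so acts as the identity on $D_2^0$. On the
other hand, $k\Omega_2$ is not small. Its composition factors in the principal
block are $k$, $D_1$ and $D_2$. Thus $D_2$ is not small.

Set $f_0=\Br_{\langle\sigma\rangle}(f)$. This idempotent is fixed by $T_0$ and
has augmentation $1$. By what we have just shown, the $kT_0$-module $f_0D_2^0$
is a subquotient of
$$f_0\HH^j(\langle\sigma\rangle,D_2)=\HH^j(\langle\sigma\rangle,fD_2)$$
for some $j$, and hence of $fD_2$. If $T_0$ acted trivially on $f_0D_2^0$, then
$D_2^0$ would be a $p$-permutation module by Lemma \ref{idempotent}(i). This is
impossible, since $J_3$ is not a permutation $kT_0$-module when $p\geq5$. So
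$T_0$ acts nontrivially on $fD_2$.

But $T_0$ consists of the $p$-th powers in $T$, and therefore acts trivially on
the $kT$-module $J_3$. As $fD_2$ is a summand of $\Res_T(D_2)$, it must have a
nonzero free summand. By Lemma \ref{local}, the hypotheses of Lemma
\ref{construction} hold. Here $|P|=p^5$ and $|[P,P]|=p^2$.
\end{exa}

\begin{exa}\label{three}
Suppose that $p=3$. Let $N=\mathrm{Sp}_4(8)$, and let $\sigma$ raise matrix
entries to the fourth power. Let $K=\SL_2(8)\times\SL_2(8)\leq N$ be the
stabiliser of two orthogonal hyperbolic planes defined over $\F_2$. Identifying
each plane with $\F_4\otimes\F_8=\F_{64}$, we obtain a Sylow $3$-subgroup
$T=T_1\times T_2\cong C_9\times C_9$ of $N$ inside $K$, on which $\sigma$ acts
by $t\mapsto t^4$. Thus $|P_0|=243$. We have $C_N(T)=T$, and
$C_N(S)\cong C_9\times\SL_2(8)$ for each $S\leq T$ of order $3$. Choose $G_0'$
and $f$ as in Lemma \ref{local}.

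We use the following character values. By \cite{En}, $N$ has a unique
irreducible character $\theta$ of degree $196$. For $1\neq t\in T$ we have
$\theta(t)=-2$ if $C_N(t)=T$, and $\theta(t)=7$ otherwise. The irreducible
characters of $\SL_2(8)$ without fixed vectors under a Sylow $2$-subgroup are
four characters $\chi_\lambda$ of degree $7$. They are indexed by the
nontrivial characters $\lambda$ of $C_9$ up to inversion, and $\chi_\lambda$
restricts to $C_9$ as the regular character minus $\lambda+\lambda^{-1}$. They
all reduce modulo $3$ to one simple module $D$, and $k$ and $D$ are the only
simple modules in the principal block. By Lemma \ref{cyclic}, $D$ restricts to
$J_7$.

By uniqueness, $\theta$ is rational valued and extends to $G_0$. Let $W$ be a
reduction modulo $3$ of an extension. Since $3\nmid196$ and $C_N(T)=T$, the
character $\theta$ lies in the principal block of $N$. We show in three steps
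that $\Res_N(W)$ is simple and that $fW$ has a nonzero free $kT$-summand.

\medskip
\emph{Step 1: restrictions.}
Let $U$ be the unipotent radical of the standard Siegel parabolic subgroup of
$N$. It is the additive group of symmetric matrices
$\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ over $\F_8$. Its
characters $(-1)^{\mathrm{tr}(\alpha a+\beta b+\gamma c)}$ correspond to the
quadratic forms $\alpha x^2+\beta xy+\gamma y^2$, compatibly with the actions
of $\sigma$ and of the Levi subgroup $\GL_2(8)$. The forms with $\beta\neq0$
fall into two orbits: $252$ split forms and $196$ anisotropic forms. As $N$ is
simple, $\theta$ is faithful, so some form with $\beta\neq0$ occurs in
$\Res_U(\theta)$. Hence $W$ is the sum of $196$ distinct weight lines for $U$,
indexed by the anisotropic forms, and $\Res_N(W)$ is simple. The only such form
fixed by $\sigma$ is $x^2+xy+y^2$. Therefore
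\begin{equation}\label{sigma}
\Res_{\langle\sigma\rangle}(W)\cong k\oplus(\text{free}).
\end{equation}

Anisotropic forms have $\alpha\gamma\neq0$. So the Sylow $2$-subgroups of the
two factors of $K$ have no fixed vectors, and all constituents of
$\Res_K(\theta)$ have the form $\chi_\lambda\otimes\chi_\mu$. These sixteen
characters are linearly independent on $T$. Comparing values on $T$ gives
\begin{equation}\label{restrictK}
\Res_K(\theta)=\sum_\lambda\chi_\lambda\otimes\chi_\lambda .
\end{equation}

\medskip
\emph{Step 2: $fW=W$.}
Set $Y=(1-f)W$, which is a $kP_0$-summand of $W$. Let $S\leq T$ have order $3$.
The two simple modules in the principal block of $C_N(S)$ are indecomposable
on restriction to $T$. By Lemma \ref{idempotent}(i), the idempotent $\Br_S(f)$
acts as the identity on them, and hence on every module in that block. By
Brauer's third main theorem, $\HH^0(S,W)$ is such a module. Thus
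$\HH^0(S,Y)=0$, that is, $Y$ is free over $S$.

In particular $3$ divides $\dim Y$, so $Y$ is free over $\langle\sigma\rangle$
by \eqref{sigma}. For $t\in T$ we have $(\sigma t)^3=t^3$, and if $t^3=1$ then
$\sigma t$ is $T$-conjugate to $\sigma$. So $Y$ is free over every subgroup of
order $3$ of $P_0$, and hence over every cyclic subgroup. Lifting $f$ to a
$P_0$-fixed idempotent in characteristic zero, we lift $Y$ to a lattice whose
character vanishes on $P_0\setminus\{1\}$. Thus $243$ divides $\dim Y$. As
$\dim Y\leq196$, we get $Y=0$.

\medskip
\emph{Step 3: $W$ has a nonzero free $kT$-summand.}
Let $\Oo$ be the ring of Witt vectors of $k$. Set $\tau=\zeta+\zeta^{-1}$, with
$\zeta$ a primitive ninth root of unity. Then $\Oo'=\Oo[\tau]$ is a discrete
valuation ring with uniformiser $\varpi=2-\tau$, and $3\Oo'=\varpi^3\Oo'$. The
fraction fields of $\Oo$ and $\Oo'$ have trivial Brauer groups
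\cite[Chap.~X, \S7]{Se}. Hence $\theta$ is afforded by an $\Oo N$-lattice
$\Lambda$, and $\Lambda/3\Lambda\cong\Res_N(W)$.

Let $\Lambda_1$ be the pure $\Oo K$-sublattice affording the three terms of
\eqref{restrictK} with $\lambda$ of order $9$. Let $t$ generate $T_1$. The
class sum of $t$ in the first factor of $K$ acts on $\chi_\lambda$ as
$-8(\lambda(t)+\lambda(t)^{-1})$. This makes $\Lambda_1$ an $\Oo'K$-lattice
affording $\chi_\lambda\otimes\chi_\lambda$, where $\lambda(t)=\zeta$. Its
reduction $D\otimes D$ is simple, so such a lattice is unique up to
isomorphism. Thus $\Lambda_1\cong X\otimes_{\Oo'}X$, where $X$ is an
$\Oo'\SL_2(8)$-lattice affording $\chi_\lambda$.

Since $X/\varpi X$ restricts to $J_7$, the $\Oo'T_1$-module $X$ is cyclic.
Therefore
$$X\cong\Oo'[t]/\bigl((t-1)g\bigr),\qquad\text{where}\quad
g=\frac{1+t+\dots+t^8}{t^2-\tau t+1}.$$
The polynomial $g$ is monic of degree $6$, so $g\notin\varpi X$. In $X$ we have
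$tg=g$, whence $1+t+\dots+t^8=(t^2-\tau t+1)g=\varpi g$. It follows that
$$\Tr_1^T(1\otimes1)=\varpi^2\,g\otimes g\notin3\Lambda_1.$$
As $\Lambda_1$ is pure in $\Lambda$, we obtain $\Tr_1^T(W)\neq0$, as required.

\medskip
By Steps 2 and 3 and Lemma \ref{local}, the hypotheses of Lemma
\ref{construction} hold. Here $|P|=3^7$.
\end{exa}

\begin{exa}\label{two}
Suppose that $p=2$. For $q\in\{3,5\}$ let $N_q=\PSL_2(q^2)$ and
$H_q=N_q\rtimes\langle\sigma\rangle$, where $\sigma$ is the field automorphism
of order $2$. We take $G_0=H_3$ and $G_0'=H_5$. The group
$C_{N_q}(\sigma)=\PGL_2(q)$ is isomorphic to $S_4$ or $S_5$, respectively, and
contains a Sylow $2$-subgroup $T\cong D_8$ of $N_q$. Thus
$P_0=T\times\langle\sigma\rangle$.

Let $z$ be the central involution of $T$, let $V_1=T\cap\PSL_2(q)$, and let
$V_2$ be the other four-subgroup of $T$. The normaliser of $V_i$ in $N_q$ is
isomorphic to $S_4$, a complete group. Hence
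$N_{H_q}(V_i)=N_{N_q}(V_i)\times\langle\sigma_i\rangle$ for some $\sigma_i$ in
$C_{H_q}(T)\setminus N_q=\{\sigma,\sigma z\}$. In $\PGL_2(q)$ the normalisers
of $V_1$ and $V_2$ have orders $24$ and $8$. So $\sigma_1=\sigma$ and
$\sigma_2=\sigma z$.

The only self-centralising subgroups of $P_0$ with nontrivial automorphisms of
odd order are the two groups $V_i\times\langle\sigma_i\rangle$. Those
automorphisms of this kind which are induced by $H_q$ are precisely the ones
that fix $\sigma_i$ and permute the involutions of $V_i$ cyclically. Identify
the groups $P_0$ for $q=3$ and $q=5$ so that $T$, $V_1$ and $\sigma$
correspond. By Alperin's fusion theorem, $\Ff_{P_0}(G_0)=\Ff_{P_0}(G_0')$.

Suppose that $\Res_{N\times N'}(M_0)$ is indecomposable. It is then
$\Sc(N\times N',\Delta T)$. Koshitani and Lassueur \cite[\S5]{KL} proved that
for odd prime powers $r\equiv r'\pmod4$ with
$|\PSL_2(r)|_2=|\PSL_2(r')|_2$, the Scott module of
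$\PSL_2(r)\times\PSL_2(r')$ with respect to a diagonal Sylow $2$-subgroup
induces a Morita equivalence between the principal blocks. We apply this with
$r=9$ and $r'=25$. The identification of the two copies of $T$ is immaterial,
since $\PGL_2(9)$ induces all automorphisms of $T$.

Our Morita bimodule extends to $\Gamma$. By \cite[Theorem 3.4]{Ma}, the module
$\Ind_\Gamma^{G_0\times G_0'}(M_0)$ therefore induces a Morita equivalence
between the principal blocks of $G_0$ and $G_0'$. It is a $2$-permutation
module with vertex $\Delta P_0$, and the fusion systems agree. So by
\cite[Theorem 4.1]{Ri}, its Brauer construction at
$\Delta\langle\sigma\rangle$ induces a Morita equivalence between the
principal blocks of $C_{G_0}(\sigma)\cong C_2\times S_4$ and
$C_{G_0'}(\sigma)\cong C_2\times S_5$. These blocks have the Cartan matrices
$$\begin{pmatrix}8&4\\4&6\end{pmatrix}\qquad\text{and}\qquad
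\begin{pmatrix}16&8\\8&6\end{pmatrix},$$
a contradiction. Hence the hypotheses of Lemma \ref{construction} hold. Here
$|P|=2^6$ and $|[P,P]|=4$.
\end{exa}

\begin{exa}\label{snine}
Suppose that $p=2$, and let $G=S_9$. The Sylow $2$-subgroup
$$P=\langle(12),\,(13)(24),\,(15)(26)(37)(48)\rangle$$
is its own normaliser. We have $M=\Sc(G\times P,\Delta P)\cong kGf$ for a
primitive idempotent $f\in(kG)^P$ of augmentation $1$. Set
$Q=\langle(12),(56)\rangle$ and $V=\langle(34),(78)\rangle$, and let
$K\cong S_5$ be the symmetric group on $\{3,4,7,8,9\}$. Then $C_G(Q)=Q\times K$
and $C_P(Q)=Q\times V$. The group $N_P(Q)$ acts on $K$ in the same way as the
Sylow $2$-subgroup $S=\langle(34),(37)(48)\rangle$ of $K$.

Let $e\in(kK)^S$ be the image of $\Br_Q(f)$ modulo $Q$. Suppose that
$M(\Delta Q)\cong kC_G(Q)\Br_Q(f)$ is indecomposable over
$C_G(Q)\times C_P(Q)$. Then $\Br_Q(f)$ is primitive in $kQ\otimes(kK)^V$, so
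$e$ is primitive in $(kK)^V$. Let $W$ be the simple $kK$-module induced from
the natural module of $A_5\cong\SL_2(4)$. It lies in the principal block, so
$eW\neq0$ by Lemma \ref{idempotent}(i). By Mackey's formula, $\Res_V(W)$ is
induced from the free module $J_2$ of $\langle(34)(78)\rangle$. Hence $eW$ is
free over $V$, contrary to Lemma \ref{idempotent}(ii). Thus $M$ is not Brauer
indecomposable.
\end{exa}

\begin{proof}[Proof of Theorem \ref{counter}, and of Theorem \ref{dichotomy}
for odd $p$]
Lemma \ref{construction}, applied to Examples \ref{largep}, \ref{three} and
\ref{two}, proves Theorem \ref{counter}(i). In the first two of these examples
$G'=N_G(P)$, by Lemma \ref{local}. This proves Theorem \ref{dichotomy} and
Theorem \ref{counter}(ii) for odd $p$. Example \ref{snine} proves Theorem
\ref{counter}(ii) for $p=2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
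\end{document}
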